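\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ED}{\mathrm{EDdegree}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\eps}{\varepsilon}

\title[Hyperdeterminants in all formats]{Asymptotics of degrees of hyperdeterminants in all formats and product formulas for Segre products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give one asymptotic formula for the degree of the hyperdeterminant, valid for every Segre--Veronese variety strictly within the boundary format. Its relative error is $O(1/K)$, where $K$ is the dimension of the variety. The implied constant is absolute and the order of the error is optimal.

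We also express the Frobenius ED degree and the dual degree of an arbitrary Segre product through invariants of the factors. This proves two conjectures of Ottaviani, Sodomaco and Ventura, and gives the exact thresholds and limits in their stabilization theorems.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP(V)$ be a complex projective variety, where $V$ carries a nondegenerate quadratic form. The degree of the dual variety $X^\vee$ and the {\it Euclidean Distance degree} (ED degree) \cite{DHOST} are two classical ways of counting critical points on $X$. Ottaviani, Sodomaco and Ventura \cite{OSV} studied them in growing families of Segre products. They found the asymptotic degree of the hyperdeterminant of format $(n+1)^{\times d}$ for fixed $d$, and they proved two stabilization theorems. Here we extend the first result to all formats, and we derive the other two from exact formulas.

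We begin with hyperdeterminants. Let $N(k;\omega)$ be the degree of the hypersurface dual to $v_{\omega_1}\PP^{k_1}\times\cdots\times v_{\omega_d}\PP^{k_d}$. The usual hyperdeterminant is the case $\omega_1=\dots=\omega_d=1$. Put $K=\sum k_i$. Let $a\ge b$ be the two largest $k_i$ among the factors with $\omega_i=1$, a missing one being $0$, and set
\begin{equation}\label{eq:slack}
s=K-2a,\qquad s'=K-2b,\qquad \sigma(x)=\frac{\Gamma(x+1)}{\sqrt{2\pi x}\,(x/e)^x}\,.
\end{equation}
The hyperdeterminant exists if and only if $s\ge0$. For the boundary formats $s=0$ its degree has a classical closed form. Our main result covers every other case.

\begin{theorem*}[{\bf Theorem \ref{thm:main}}]
Assume $s\ge1$. Let $\lambda>0$ and $u_1,\dots,u_d\in(0,1)$ be the unique solution of
\begin{equation}\label{eq:crit}
\lambda\,\omega_iu_i(1-u_i)=k_i\quad(1\le i\le d),\qquad \sum_i\omega_iu_i=1,
\end{equation}
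and let $\Delta=\sum_ik_i\prod_{j\ne i}(1-2u_j)$. Then, as $K\to+\infty$,
\begin{equation}\label{eq:main}
N(k;\omega)=\frac{\sigma(s+s')}{\sigma(s)\sigma(s')}\sqrt{\frac{2\pi}{\Delta}}\;\frac{\lambda^{K+2}}{e^K}\prod_{i=1}^d\frac{\omega_i^{k_i}(1-u_i)^{2k_i+2}}{k_i!}\left[1+O\!\left(\frac1K\right)\right],
\end{equation}
uniformly in $d$, $k$ and $\omega$.
\end{theorem*}

The hypercubical, equal-weight and binary asymptotics of \cite[Theorem 3.8, Remark 3.10, Proposition 3.12]{OSV} are special cases, the second with a corrected constant. Hypercubical asymptotics are also known for ED degrees \cite{Pan} and for degrees of Kalman varieties \cite{SSV}. The method of Raichev and Wilson \cite{RW}, used in \cite{OSV,Pan}, fixes $d$, $\omega$ and the direction of $k$. In \eqref{eq:main} the number of factors may grow, their dimensions may have different orders of magnitude, and the format may stay one step from the boundary.

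The proof starts from an integral of a product of Laguerre polynomials. Such integrals count block derangements, by Even and Gillis \cite{EG} and Foata and Zeilberger \cite{FZ}. Asymptotics of derangement counts were found in \cite{GIO} for many blocks of a fixed size, and in \cite{Vid} for a fixed number of blocks. The equations \eqref{eq:crit} are of matrix scaling type, as in McCullagh's approximation of permanents \cite{McC}. To reach the boundary, we write $N(k;\omega)$ as an average of binomial probabilities with nonnegative weights.

Next we turn to the ED degree with respect to the Frobenius inner product. Write $e_j(X)$ for the ED degree of a general linear section of $X$ of codimension $j$.

\begin{theorem*}[{\bf Theorem \ref{thm:ED} and Corollary \ref{cor:ED}}]
Let $X,Y$ be irreducible projective varieties, not contained in their isotropic quadrics. Then
\[
\ED_F(X\times Y)=\sum_{j\ge0}e_j(X)\,e_j(Y).
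\]
In particular $\ED_F(X\times\PP^n)=e_0(X)+\dots+e_n(X)$, which stabilizes exactly at $n=\dim X$.
\end{theorem*}

For Segre--Veronese varieties $X$ the stabilization is in \cite{FO} and \cite[Corollaries 4.14 and 4.16]{OSV}. The formula for $X\times\PP^n$ was conjectured for Segre varieties in \cite[Conjecture 4.18]{OSV}, and its stable value for hypersurfaces in \cite[Conjecture 5.13]{OSV}. Our proof rests on the Euler characteristic formula of Aluffi--Harris \cite{AH} and Maxim--Rodriguez--Wang \cite{MRW}. The same argument applies to the polar degrees $\delta_j$.

\begin{theorem*}[{\bf Theorem \ref{thm:dual}}]
For irreducible projective varieties $X,Y$,
\[
\delta_0(X\times Y)=\sum_{j\ge0}(j+1)\,\delta_j(X)\,\delta_j(Y).
\]
\end{theorem*}

When $Y$ is a smooth quadric, this gives the stabilization in \cite[Corollary 5.6]{OSV} together with every term of the sequence.

Notation and classical facts are collected in \S\ref{sec:prelim}. The asymptotic formula is proved in \S\ref{sec:hyper}. The product formulas occupy \S\ref{sec:ED} and \S\ref{sec:dual}, which do not depend on \S\ref{sec:hyper}.

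\section{Preliminaries}\label{sec:prelim}

Products of projective varieties are always taken in their Segre embedding. We write $[x^k]$ for the coefficient of $x^k$.

Let $X\subset\PP(V)$ be irreducible of dimension $m$, with Chern--Mather class $c^M(X)$ and hyperplane class $h$. Piene's formula \cite[Th\'eor\`eme 3]{Pie} for the {\it polar degrees} can be written as
\begin{equation}\label{eq:polar}
\delta_j(X)=(-1)^{m-j}\int\frac{h^j}{(1+h)^{j+2}}\cap c^M(X).
\end{equation}
These integers are nonnegative, they vanish for $j>m$, and $\delta_m(X)=\deg X$. Moreover $\delta_0(X)=\deg X^\vee$ if $X^\vee$ is a hypersurface, and $\delta_0(X)=0$ otherwise.

\begin{definition}[{\bf Formats}]
A {\it format} is a pair $(k;\omega)$ of $d$-tuples of positive integers, $d\ge1$. We put $N(k;\omega)=\delta_0(v_{\omega_1}\PP^{k_1}\times\cdots\times v_{\omega_d}\PP^{k_d})$, where $v_\omega$ is the Veronese embedding of degree $\omega$. An index $i$ is {\it linear} if $\omega_i=1$.
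\end{definition}

With $s$ as in \eqref{eq:slack}, one has $N(k;\omega)>0$ if and only if $s\ge0$ \cite{GKZ,WZ}.

\begin{definition}[{\bf Laguerre polynomials}]
We set $\ell_k(t)=[u^k]\,(1-u)^{k+1}e^{tu}=(-1)^kL^{(1)}_k(t)$.
\end{definition}

The polynomial $k!\,\ell_k$ is monic, and \cite[\S5.1]{Sze}
\begin{equation}\label{eq:lag}
\sum_k\ell_k(t)x^k=\frac{e^{tx/(1+x)}}{(1+x)^2},\qquad t\ell_k''+(2-t)\ell_k'+k\ell_k=0.
\end{equation}
The zeros of $\ell_k$ have modulus at most $4k$, by Gershgorin's theorem applied to the recurrence $t\ell_j=(j+1)(\ell_{j+1}+2\ell_j+\ell_{j-1})$.

A Segre--Veronese variety has Chern class $\prod(1+h_i)^{k_i+1}$ and hyperplane class $\sum\omega_ih_i$. Putting $u_i=-h_i$ in \eqref{eq:polar}, we get
\begin{equation}\label{eq:integral}
N(k;\omega)=[u^k]\,\frac{\prod_i(1-u_i)^{k_i+1}}{(1-\sum_i\omega_iu_i)^2}=\int_0^\infty te^{-t}\prod_{i=1}^d\ell_{k_i}(\omega_it)\,dt.
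\end{equation}
This holds also when some $k_i$ are zero. If $s=0$, with $\omega_1=1$ and $k_1=a$, orthogonality gives the closed form $(a+1)!\prod_{i\ge2}\omega_i^{k_i}/k_i!$.

\section{Asymptotics of degrees of hyperdeterminants}\label{sec:hyper}

\subsection{The critical point}

\begin{lemma}\label{lem:crit}
If $s\ge1$, then \eqref{eq:crit} has exactly one solution with $\lambda>0$ and $0<u_i<1$. It satisfies $\lambda=\sum k_i/(1-u_i)\ge K$ and $\Delta>0$.
\end{lemma}

\begin{proof}
Put $e^{\theta_i}=\sqrt\lambda\,\omega_iu_i$, so that $\sqrt\lambda=\sum e^{\theta_i}$. The solutions correspond to the critical points of
\[
\tfrac12\sum_{i,j}\gamma_{ij}e^{\theta_i+\theta_j}-\sum_ik_i\theta_i,\qquad \gamma_{ii}=1-1/\omega_i,\quad\gamma_{ij}=1\ \ (i\ne j).
\]
The exponent vectors with $\gamma_{ij}>0$ generate the cone of all $x\in\mathbb R^d_{\ge0}$ such that $2x_i\le\sum x_j$ for every linear $i$. Since $s\ge1$, the point $k$ is interior to this cone. So the function is strictly convex and tends to $+\infty$ at infinity, and it has exactly one critical point. Summing $\lambda\omega_iu_i=k_i/(1-u_i)$ gives the formula for $\lambda$.

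Matrix formats have $s\le0$, so at most one $u_i$ is $\ge1/2$. Thus $\Delta>0$ if all $u_i\le1/2$. If $u_1>1/2$, then $\omega_1=1$ and $u_i<p:=1-u_1<1/2$ for $i\ge2$. Hence
\[
\sum_{i\ge2}\frac{k_i}{1-2u_i}=\lambda\sum_{i\ge2}\omega_iu_i\frac{1-u_i}{1-2u_i}<\lambda p\,\frac{1-p}{1-2p}=\frac{k_1}{2u_1-1},
\]
which is equivalent to $\Delta>0$.
\end{proof}

\subsection{Integrals of products of Laguerre polynomials}

For $|z|<1/4$ let $u=u(z)=(1-\sqrt{1-4z})/2$, so that $u(1-u)=z$, and define
\[
f(z)=2\log(1-u)+\frac u{1-u},\qquad g(z)=\frac{(1-u)^2}{\sqrt{1-2u}}\,.
\]
Then $f(0)=0$, $g(0)=1$ and $f'(z)=-(1-u)^{-2}$. We need the classical approximation of $\ell_k$ away from its zeros, with an error that can be summed over many factors.

\begin{lemma}\label{lem:wkb}
For each $\eps>0$ there is $T$ such that, for all $k\ge1$ and all complex $t$ with $|t|\ge\max\{(4+\eps)k,T\}$,
\[
k!\,\ell_k(t)=t^ke^{kf(k/t)}g(k/t)\left[1+O_\eps(k/|t|^2)\right].
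\]
\end{lemma}

\begin{proof}
Let $y=\ell_k'/\ell_k$ and $U(t)=u(k/t)$. First assume only $|t|\ge\max\{(4+\eps/2)k,T/2\}$. The location of the zeros gives $y=O(k/|t|)$ and $y'=O(k/|t|^2)$. By \eqref{eq:lag},
\[
y(1-y)=k/t+\zeta,\qquad\zeta=y'+2y/t=O(k/|t|^2).
\]
For $T$ large, $|k/t+\zeta|$ stays below a constant smaller than $1/4$. So $y=u(k/t+\zeta)$, by continuity from $t=\infty$, and $y-U=O(k/|t|^2)$. In the region of the statement, Cauchy's estimate now gives $y'-U'=O(k/|t|^3)$. Substituting these in $\zeta$, we find
\[
y=U+\frac{U'+2U/t}{1-2U}+O(k/|t|^3).
\]
The first two terms are the logarithmic derivatives of $t^ke^{kf(k/t)}$ and $g(k/t)$. It remains to integrate along the ray from $t$ to $\infty$.
\end{proof}

Fix a nonempty set $I$ of indices. In the rest of this subsection, sums and products over $i$ run over $I$, and $n=\sum k_i$. Consider the polynomial
\[
Z(p)=\int_0^\infty\tau e^{-\tau}\prod_ip^{k_i}\ell_{k_i}(\omega_i\tau/p)\,d\tau
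\]
and the following equations in the unknowns $\tau$ and $u_i$:
\begin{equation}\label{eq:critp}
\tau\,\omega_iu_i(1-u_i)=pk_i,\qquad\tau=\sum_i\frac{k_i}{1-u_i}\,.
\end{equation}
They imply $\sum\omega_iu_i=p$. To a solution we attach
\[
\Delta_I=\sum_ik_i\prod_{j\in I\setminus\{i\}}(1-2u_j),\qquad A=\frac{\tau^2\prod_i(1-u_i)^2}{\sqrt{\Delta_I}},\qquad\Phi=n\log\tau+2\sum_ik_i\log(1-u_i).
\]

\begin{proposition}\label{prop:Z}
There is an absolute constant $\eps_0\in(0,1/10)$ with the following property. Let $\eps>0$. Suppose that \eqref{eq:critp} has a solution with $p=p_0\in(0,1]$ and $0<u_i\le2/3$, and that either
\begin{enumerate}
\item[(i)] $u_i\le1/2-\eps$ for all $i\in I$, or
\item[(ii)] $m:=n-k_j\le\eps_0n$ for some $j\in I$.
\end{enumerate}
Then, for large $n$, the solution extends holomorphically to a disc $|p-p_0|\le c$, on which
\begin{equation}\label{eq:Z}
Z(p)=\sqrt{2\pi}\,e^{-n}A(p)\,e^{\Phi(p)}\prod_i\frac{\omega_i^{k_i}}{k_i!}\,\left[1+O(1/n)\right].
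\end{equation}
On this disc $|\tau|\asymp n$, $|1-u_i|\asymp1$ and $\log(A/n^{3/2})=O(1)$. In case {\rm(ii)} we also have $u_i=O(k_i/n)$ for $i\ne j$, and $\log(A/n^{3/2})=O(m/n)$. All constants depend only on $\eps$.
\end{proposition}

\begin{proof}
Let $P_k(\tau,p)=k!\,p^k\ell_k(\tau/p)$. This is monic in $\tau$, with zeros of modulus at most $4k|p|$. We must estimate $\int_0^\infty\tau e^{-\tau}\prod P_{k_i}(\tau,p/\omega_i)\,d\tau$.

We use the saddle point method in its standard uniform form. After rescaling the variables, the phase divided by $n$ and the logarithm of the amplitude will be holomorphic on a fixed polydisc, and bounded there up to additive constants. A uniformly nondegenerate maximum of the phase along the contour then persists as a unique saddle under small holomorphic perturbations. It contributes the Gaussian term, with a uniform relative error $O(1/n)$.

\smallskip
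\noindent{\bf Case (i).} Let $\tau_0\in[n,2n]$ be the value of $\tau$ in the given solution, and put $z_i=pk_i/(\omega_i\tau)$. Choose a small $\eta=\eta(\eps)$ such that $|z_i|\le1/4-\eps^2/2$ whenever $|\tau-\tau_0|\le2\eta n$ and $|p-p_0|\le\eta$. In this region the errors in Lemma \ref{lem:wkb} add up to $O(\sum k_i/n^2)$. So the integrand is
\[
\tau e^{\varphi(\tau,p)}\prod_ig(z_i)\,[1+O(1/n)],\qquad\varphi=n\log\tau-\tau+\sum_ik_if(z_i).
\]
Here $\sum\log g(z_i)=O(\sum|z_i|)=O(1)$. With $u_i=u(z_i)$ we have
\[
\partial_\tau\varphi=-1+\frac1\tau\sum_i\frac{k_i}{1-u_i},\qquad\partial_\tau^2\varphi=-\frac1{\tau^2}\sum_i\frac{k_i}{1-2u_i}\,.
\]
Thus the saddle is given by \eqref{eq:critp}, and there $\varphi=\Phi-n$. For $p=p_0$ and real $\tau$ we have $\partial_\tau^2\varphi\le-1/(9n)$. Hence, for small $c$, the interval $|\tau-\tau_0|\le\eta n$ contributes the right-hand side of \eqref{eq:Z}, and the stated bounds hold.

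We now bound the integrand for all $\tau\ge0$. Let $\tau_1$ be one of $\tau_0\pm\eta n$. For a factor $(k,\omega)=(k_i,\omega_i)$ put
\[
z=\frac{p_0k}{\omega\tau_1},\quad u=u(z),\quad v=\frac k{\tau_1(1-u)},\quad R=\frac v{1-u},\quad M=\tau_1^ke^{kf(z)}=\Big(\frac k{eR}\Big)^ke^{\tau_1v}.
\]
The number $p_0R/\omega=u/(1-u)$ is smaller than $1$ and bounded away from it. On $|x|=R$, the real part of $x/(1+p_0x/\omega)$ is at most its value $v$ at $x=R$. Replacing $p_0$ by $p$ changes it by $O(cR^2)=O(cv)$. Cauchy's inequality and \eqref{eq:lag} therefore give
\[
|P_k(\tau,p/\omega)|\le Ck!\,R^{-k}e^{\tau v(1+Cc)}\le C'\sqrt k\,Me^{(\tau-\tau_1)v+Cc\tau v}.
\]
We use this for the factors with $k>\sqrt n$, of which there are at most $\sqrt n$. For the others we use
\[
|P_k(\tau,p/\omega)|\le(\tau+8k)^k\le\tau_1^ke^{k(\tau-\tau_1+8k)/\tau_1}\le Me^{(\tau-\tau_1)v+Ck^2(\tau+n)/n^2}.
\]
Multiplying these bounds, we obtain
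\[
\log\Big|e^{-\tau}\prod_iP_{k_i}(\tau,p/\omega_i)\Big|\le\varphi(\tau_1,p_0)+(\tau-\tau_1)\,\partial_\tau\varphi(\tau_1,p_0)+C\Big(c+\frac{\log n}{\sqrt n}\Big)(\tau+n).
\]
By concavity, $\varphi(\tau_1,p_0)\le\varphi(\tau_0,p_0)-\eta^2n/18$, and the linear term decreases at rate at least $\eta/9$ as $\tau$ moves beyond $\tau_1$. The real part of the saddle value at $p$ is $\varphi(\tau_0,p_0)+O(cn)$. So both tails are exponentially smaller than the main term once $c$ is small compared with $\eta^2$.

\smallskip
\noindent{\bf Case (ii).} Write $k=k_j$, $\tilde p=p/\omega_j$, $y=\tilde p/(1-\tilde p)$, and $G(\tau)=\prod_{i\ne j}P_{k_i}(\tau,p/\omega_i)$. Put
\[
\alpha=\frac1\tau\sum_{i\ne j}\frac{k_i}{1-u_i},\qquad B=\sum_{i\ne j}\frac{k_i}{1-2u_i}\,.
\]
The given solution has $\tau\ge n$, hence $u_i\le3k_i/n$ for $i\ne j$ and $\alpha=O(m/n)$. It also satisfies $u_j=\tilde p(1-\alpha)$. So $p_0/\omega_j\le3/4$ if $\eps_0$ is small. On a fixed disc about $p_0$ we then have $y=O(1)$ and $|1+y|\asymp1$.

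For every polynomial $G$,
\[
\int_0^\infty\tau e^{-\tau}P_k(\tau,\tilde p)G(\tau)\,d\tau=\frac{k!\,(1-\tilde p)^k}{2\pi\mathrm i}\oint_{|\xi|=k}\int_0^\infty\Big(\frac\rho\xi\Big)^{k+1}e^{\xi-\rho}\,G(\rho+y\xi)\,d\rho\,d\xi.
\]
Indeed, for $G=e^{x\tau}$ with $x$ small, both sides equal $(k+1)!\,(1-\tilde p+\tilde px)^k(1-x)^{-k-2}$, and one may differentiate in $x$.

On the contour, $|(\rho/\xi)^ke^{\xi-\rho}|$ has a unique maximum, equal to $1$ and nondegenerate, at $\rho=\xi=k$. Outside a fixed neighborhood of this point, in the variables $\rho/k$ and $\xi/k$, it is at most $e^{-c'(\rho+k)}$. Everywhere $|G(\rho+y\xi)|\le(C(\rho+k))^m$. Near the maximum, Lemma \ref{lem:wkb} gives
\[
G(\tau)=e^{\psi(\tau)}\prod_{i\ne j}g(z_i)\,[1+O(1/n)],\qquad\psi=m\log\tau+\sum_{i\ne j}k_if(z_i)=m\log k+O(m).
\]
So for small $\eps_0$ the factor $G$ is a small perturbation. The integral is governed by a unique saddle, with $\rho,\xi=k+O(m)$.

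To evaluate it, put $\tau=\rho+y\xi$, $u_i=u(z_i)$ for $i\ne j$, and $u_j=\tilde p(1-\alpha)$. Then $\psi'=\alpha$ and $\psi''=-B/\tau^2$. The saddle equations are $\rho(1-\alpha)=k=\xi(1+y\alpha)$. They give
\[
\rho=\tau(1-u_j),\qquad y\xi=\tau u_j,\qquad\rho-\xi=\alpha\tau,\qquad(1-\tilde p)\frac\rho\xi=\frac{\tau(1-u_j)^2}k,
\]
and hence \eqref{eq:critp}. Conversely, the given solution defines a saddle by the same formulas, so it is the one found here at $p_0$. The Hessian determinant of the phase is $-k\,(k+(1-2u_j)B)/(\rho\xi)^2$, while
\[
\Delta_I=(k+(1-2u_j)B)\prod_{i\ne j}(1-2u_i).
\]
The Gaussian term is therefore $k!\,k^{-k-1/2}e^{-m}Ae^\Phi$, and Stirling's formula gives \eqref{eq:Z}. The remaining bounds follow from $\rho=n+O(m)$, $\Delta_I=n+O(m)$ and $u_i=O(k_i/n)$ for $i\neq j$.
\end{proof}

The polynomial $Z$ also records the effect of adding a linear factor. The positivity below is in the spirit of MacMahon's master theorem and \cite{FZ}.

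\begin{lemma}\label{lem:pos}
We have $Z(p)=\sum_{h=0}^nc_h(1-p)^{n-h}$ with all $c_h\ge0$. Moreover, if $N_j=\delta_0(\PP^j\times\prod_iv_{\omega_i}\PP^{k_i})$, then $N_{n-s}=\sum_hc_h\binom hs$ for $0\le s\le n$.
\end{lemma}

\begin{proof}
By \eqref{eq:lag}, $Z(p)$ is the coefficient of $\prod x_i^{k_i}$ in
\[
\Big[\prod_i(1+px_i)\Big(1-\sum_i\frac{\omega_ix_i}{1+px_i}\Big)\Big]^{-2}=\det(1-S)^{-2}=\exp\Big(2\sum_{l\ge1}\frac{\operatorname{tr}S^l}l\Big),
\]
where $S_{ij}=\omega_jx_j$ for $i\ne j$ and $S_{jj}=(\omega_j-1+(1-p))x_j$. This proves the first claim.

By \eqref{eq:lag}, \eqref{eq:integral} and the substitution $t=(1+x)\tau$,
\[
\sum_jN_jx^j=\int_0^\infty\tau e^{-\tau}\prod_i\ell_{k_i}(\omega_i(1+x)\tau)\,d\tau=(1+x)^nZ\Big(\frac1{1+x}\Big)=\sum_hc_hx^{n-h}(1+x)^h.\qedhere
\]
\end{proof}

\subsection{A local limit estimate}

A Gaussian approximation of the sum in Lemma \ref{lem:pos} would lose a factor $1+O(1/s)$. Comparing the sum with a binomial probability avoids this loss.

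\begin{lemma}\label{lem:llt}
Fix $c,C>0$. Let $0<p\le2/3$, $q=1-p$, let $s\ge1$ be an integer, and put $\mu=s/p$. Let $J$ be a bounded random variable with nonnegative integer values. Assume that $\Psi(z)=\log\EE\,e^{z(J-\mu)}$ is holomorphic for $|z|\le c$, and that
\[
\mu\le CK,\qquad2p-1\le C\mu/K,\qquad|\Psi'(0)|\le C\mu/K,\qquad|\Psi(z)|\le C\mu^2/K\quad(|z|\le c).
\]
Put $V=sq+p^2\Psi''(0)$. Then, as $K\to+\infty$,
\[
\EE\left[\binom Jsp^sq^{J-s}\right]=\frac1{\sqrt{2\pi V}}\,\frac{\sigma(\mu)}{\sigma(s)\sigma(\mu-s)}\left[1+O_{c,C}(1/K)\right].
\]
\end{lemma}

\begin{proof}
Let $w=q+pe^{\mathrm i\theta}$ and let $L=\log w$ be the principal branch, for $|\theta|<\pi$. The left-hand side is $\mathcal P=\frac1{2\pi}\int_{-\pi}^\pi e^{-\mathrm is\theta}\,\EE\,e^{JL}\,d\theta$. Put $\nu=s/K=O(1)$. Since $\Psi''(0)$ is a variance, $s/3\le V=O(s)$.

\smallskip
\noindent{\bf The binomial term.} By the definition of $\sigma$,
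\[
\mathcal P_0:=[x^s](q+px)^\mu=\frac1{\sqrt{2\pi sq}}\,\frac{\sigma(\mu)}{\sigma(s)\sigma(\mu-s)}\asymp s^{-1/2},
\]
where we used $\mu-s\ge1/2$. If $p\le1/2$, then $\mathcal P_0=\frac1{2\pi}\int_{-\pi}^\pi e^{\mu L-\mathrm is\theta}d\theta$. If $p>1/2$, the branch cut adds a term of modulus at most
\[
\int_{q/p}^1(px-q)^\mu x^{-s-1}dx\le(2p-1)^\mu\le\frac{C\mu}K\,3^{1-\mu}=O(s^{-1/2}/K).
\]

\smallskip
\noindent{\bf The central arc.} Let $|\theta|\le\theta_0$, where $\theta_0$ is a small constant. As $L=O(p|\theta|)$, also for complex $\theta$ near $0$, the hypotheses give
\[
\Psi(L)=\beta_1\theta-\tfrac12W\theta^2+\beta_3\theta^3+O(\nu s\theta^4),\qquad W=p^2\Psi''(0)+pq\Psi'(0),
\]
with $\beta_1=O(\nu)$ and $W,\beta_3=O(\nu s)$. For $0\le\kappa\le1$ set $V_\kappa=sq+\kappa W\asymp s$ and
\[
F(\kappa)=\sqrt{V_\kappa}\int_{-\theta_0}^{\theta_0}e^{\mu L-\mathrm is\theta+\kappa\Psi(L)}d\theta.
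\]
Differentiating in $\kappa$ multiplies the integrand by $W/(2V_\kappa)+\Psi(L)$. In the variable $x=\theta\sqrt{V_\kappa}$, this multiplier and the exponential are respectively
\[
\frac W{2V_\kappa}(1-x^2)+\frac\nu{\sqrt s}\,\pi_1(x)+O\Big(\frac{\nu x^4}s\Big),\qquad e^{-x^2/2}\Big(1+\frac{\pi_2(x)}{\sqrt s}\Big)+O\Big(\frac{e^{-x^2/4}}s\Big),
\]
where $\pi_1,\pi_2$ are odd polynomials of degree at most $3$ with bounded coefficients. The odd terms of the product integrate to zero. Also $W/V_\kappa=O(\nu)$, and the integral of $(1-x^2)e^{-x^2/2}$ over $|x|\le\theta_0\sqrt{V_\kappa}$ is $O(1/s)$. Hence $F'(\kappa)=O(\nu/s)$, and
\[
F(1)=F(0)+O(1/K).
\]

\smallskip
\noindent{\bf The remaining arc.} For $|\theta|\ge\theta_0$ we have $|w|^2=1-2pq(1-\cos\theta)\le e^{-2\eta p}$, where $\eta>0$ is any sufficiently small constant. Taylor's formula in $J$ gives
\[
\left|e^{JL}-e^{\mu L}-(J-\mu)Le^{\mu L}\right|\le(J-\mu)^2|L|^2e^{-\eta s}\left(1+e^{-\eta p(J-\mu)}\right).
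\]
For $z\in\{0,-\eta p\}$ we have $\Psi''(z)=O(\mu^2/K)$, $\Psi'(z)=O(s\mu/K)$ and $\Psi(z)=O(1+\eta^2s)$. So, for small $\eta$,
\[
\EE\left[(J-\mu)^2e^{z(J-\mu)}\right]=(\Psi''+\Psi'^2)e^\Psi=O(s\mu^2e^{\eta s/2}/K).
\]
Moreover $\int|L|^2d\theta=O(p^2)$. This is clear for $p\le1/4$, and otherwise it follows from $|w|\ge p|\sin\theta|$. Since $\EE(J-\mu)=O(\mu/K)$, replacing $\EE\,e^{JL}$ by $e^{\mu L}$ on this arc changes the integral by $O(s^3e^{-\eta s/2}/K)=O(s^{-1/2}/K)$.

\smallskip
Let $T=O(e^{-\eta s})$ be the integral of $e^{\mu L-\mathrm is\theta}$ over the remaining arc. As $\sqrt{V_1}-\sqrt{V_0}=O(s^{3/2}/K)$, the three estimates combine to give
\begin{align*}
2\pi\sqrt{V_1}\,\mathcal P&=F(1)+\sqrt{V_1}\,T+O(1/K)\\
&=F(0)+\sqrt{V_0}\,T+O(1/K)=2\pi\sqrt{sq}\,\mathcal P_0+O(1/K).
\end{align*}
Finally, $V_1=V+O(s/K)=V[1+O(1/K)]$.
\end{proof}

\subsection{Asymptotics in all formats}

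\begin{theorem}\label{thm:main}
Formula \eqref{eq:main} holds for all formats with $s\ge1$ and $K\ge K_0$, where $K_0$ and the implied constant are absolute.
\end{theorem}

\begin{proof}
Let $(\lambda,u)$ be given by Lemma \ref{lem:crit}. We apply Proposition \ref{prop:Z} with $\eps=\eps_0/12$, so that all constants are absolute. Note that $k_i\le\lambda\omega_iu_i$.

\smallskip
\noindent{\bf Case 1: $u_i<1/3$ for every linear $i$.} All $u_i$ are at most $1/2$, so $\lambda\le2K$. Take $I=\{1,\dots,d\}$, $p_0=1$ and $\tau=\lambda$. If some $u_j>1/2-\eps$, then $\omega_j=2$ and $K-k_j\le\lambda(1-2u_j)\le4\eps K$. Thus (i) or (ii) holds. Since $N(k;\omega)=Z(1)$, formula \eqref{eq:Z} is \eqref{eq:main} without its first factor. That factor is $1+O(1/K)$, because $a\le2\lambda/9$ gives $s'\ge s\ge K/9$.

\smallskip
\noindent{\bf Case 2: some linear index has $u_i\ge1/3$.} For distinct linear indices, $k_i-k_j=\lambda(u_i-u_j)(1-u_i-u_j)$, so $k_i$ and $u_i$ are ordered in the same way. Number the factors so that $1$ is linear with $k_1=a$ and, if $b>0$, so that $2$ is linear with $k_2=b$. Then $u_1\ge1/3$, and $u_i<1/2$ for $i\ge2$. Let $I'$ be the set of the remaining indices, and put
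\[
r=\sum_{i\in I'}k_i=K-a-b,\qquad\text{so that}\quad1\le s\le r,\quad s+s'=2r.
\]

Take $I=\{2,\dots,d\}$, $q=u_1$, $p_0=1-q\le2/3$ and $\tau=\lambda p_0$. These solve \eqref{eq:critp}, with
\[
n=a+s>K/2,\qquad n\le\tau\le2n,\qquad a=q\tau\ge n/3.
\]
If $u_j>1/2-\eps$ for some $j\in I$, then $j$ is linear, $u_1\ge u_j$ and $\lambda\le6n$. It follows that $n-k_j\le2\eps\lambda\le\eps_0n$. So Proposition \ref{prop:Z} applies. When $r\le\eps_0n$ we use its case (ii), with $j=2$ and $m=r$.

Let $J$ take the value $h$ with probability $c_hq^{n-h}/Z(p_0)$. By Lemma \ref{lem:pos},
\begin{equation}\label{eq:mix}
N(k;\omega)=\frac{Z(p_0)}{p_0^sq^a}\;\EE\left[\binom Jsp_0^sq^{J-s}\right],\qquad\EE\,e^{zJ}=e^{nz}\,\frac{Z(1-qe^{-z})}{Z(p_0)}\,.
\end{equation}

We check the hypotheses of Lemma \ref{lem:llt}. Let $p$ vary in the disc of Proposition \ref{prop:Z}. By \eqref{eq:critp}, $\Phi$ equals $n\log p+\sum_Ik_i\log\frac{1-u_i}{u_i}$ up to a constant. Since $\sum_I\omega_iu_i=p$, we get $\Phi'(p)=(n-\tau)/p$. So the derivative of $nz+\Phi(1-qe^{-z})$ is the value at $p=1-qe^{-z}$ of
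\[
\mu(p):=\frac{n-(1-p)\tau}p=\tau\Big(1-\sum_{i\in I}\frac{v_i^2}{\omega_i}\Big),\qquad v_i=\frac{\omega_iu_i}p=\frac{k_i}{\tau(1-u_i)}\,.
\]
Here we used $\sum_Iv_i=1$ and $n=\tau\sum_Iv_i(1-u_i)$. Note that $\mu:=\mu(p_0)=s/p_0$.

Throughout the disc,
\begin{equation}\label{eq:mu}
\mu(p)=2r+O(r^2/K),\qquad\log(A/n^{3/2})=O(r/K).
\end{equation}
For $r>\eps_0n$ this follows from the general bounds in Proposition \ref{prop:Z}. For $r\le\eps_0n$ it follows from case (ii), because $\omega_2=1$, $\sum_{I'}|v_i|=O(r/K)$ and $\tau(1-v_2)=\sum_{I'}k_i/(1-u_i)=r+O(r^2/K)$.

At $p_0$ we have $v_i/\omega_i\le1/2$ and $\tau v_i\ge k_i$ for $i\in I'$. Hence $\mu=\sum_I\tau v_i(1-v_i/\omega_i)\ge r/2$, and so $\mu\asymp r$. Also
\[
2p_0-1=1-2u_1\le\sum_{i\in I'}\omega_iu_i\le2r/\lambda\le2r/K.
\]
By \eqref{eq:Z}, \eqref{eq:mix} and \eqref{eq:mu}, on a disc of fixed radius we have
\[
\Psi(z)=\int_0^z\left(\mu(1-qe^{-x})-\mu\right)dx+\mathcal R(z),
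\]
with $\mathcal R$ holomorphic and $O(r/K)$. Thus $\Psi=O(r^2/K)$, and $\Psi'(0)=O(r/K)$ by Cauchy's estimate. So Lemma \ref{lem:llt} applies.

It remains to compute the terms in that lemma. We have $(\log\sigma)'(x)=O(x^{-2})$ for $x\ge1/2$, and $\mu-s\ge\mu/3$, $s'\ge r$. Hence \eqref{eq:mu} gives
\[
\frac{\sigma(\mu)}{\sigma(\mu-s)}=\frac{\sigma(s+s')}{\sigma(s')}\,[1+O(1/K)].
\]
Next, $\Psi''(0)=q\mu'(p_0)+O(r/K)$, so $V=p_0q\,(p\mu(p))'|_{p_0}+O(s/K)$. Put $t=\tau/p$ and $\Pi=\prod_I(1-2u_i)$. Then $p\mu(p)=n-tp(1-p)$, and differentiating $t\omega_iu_i(1-u_i)=k_i$ gives $dp/dt=-\Delta_I/(t^2\Pi)$. At $p_0$ we have $t=\lambda$ and $\lambda p_0q=a$. Therefore
\[
p_0q\,(p\mu(p))'|_{p_0}=a(1-2u_1)+\frac{a^2\Pi}{\Delta_I}=\frac{a\Delta}{\Delta_I}\,.
\]
As $V\ge s/3$, we conclude that $V=(a\Delta/\Delta_I)[1+O(1/K)]$.

Substituting in \eqref{eq:mix}, we find that, up to a factor $1+O(1/K)$, the degree is
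\[
\frac{\sigma(s+s')}{\sigma(s)\sigma(s')}\sqrt{\frac{2\pi}\Delta}\;\frac{(\lambda p_0)^{n+2}e^{-n}}{p_0^sq^a\sqrt{2\pi a}}\prod_{i\ge2}\frac{\omega_i^{k_i}(1-u_i)^{2k_i+2}}{k_i!}\,.
\]
Since $q=a/(\lambda p_0)$ and $n=a+s$, the fraction in front of the product equals $\sigma(a)\lambda^{K+2}e^{-K}(1-u_1)^{2a+2}/a!$. Finally $\sigma(a)=1+O(1/K)$, because $a\ge K/6$.
\end{proof}

\begin{remark}[{\bf Hypercubical formats}]
Let $k_i=n$ and $\omega_i=\omega$ for all $i$, with $d\ge3$. Then $u_i=1/(\omega d)$ and, uniformly in $n,d,\omega$,
\[
N=\frac{(\omega d-1)^{2d-2}}{[2\pi(\omega d-2)]^{\frac{d-1}2}\,\omega^{\frac{3d-3}2}\,d^{\frac{3d-6}2}}\cdot\frac{(\omega d-1)^{dn}}{n^{\frac{d-3}2}\,\sigma(n)^d}\left[1+O\!\left(\frac1{dn}\right)\right].
\]
For $\omega=1$ this is the expression of \cite[Theorem 3.8]{OSV} divided by $\sigma(n)^d$. As $\log\sigma(n)\asymp1/n$, that expression is asymptotically correct exactly when $d/n\to0$. We also see that the exponent $\frac{4d-5}2$ of $\omega$ in \cite[Remark 3.10]{OSV} should be $\frac{3d-3}2$.
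\end{remark}

\begin{remark}[{\bf Optimality of the error}]
For $(\PP^1)^{\times d}$, formula \eqref{eq:integral} gives $N=\int_0^\infty te^{-t}(t-2)^ddt=e^{-2}(d+3)\,d!+O(2^d)$. The main term of \eqref{eq:main} is
\[
\frac{\sigma(2d-4)}{\sigma(d-2)^2}\sqrt{2\pi}\,d^{d+\frac32}e^{-d}\Big(1-\frac1d\Big)^{3d-2}\Big(1-\frac2d\Big)^{-\frac{d-1}2}.
\]
The ratio of the two is $1+\frac{65}{24d}+O(d^{-2})$. So $O(1/K)$ cannot be replaced by $o(1/K)$ in \eqref{eq:main}.
\end{remark}

\begin{example}[{\bf Three factors}]
Let $\omega=(1,1,1)$, $k_1\ge k_2\ge k_3$ and $s_i=K-2k_i\ge1$. Then $u_i$ is proportional to $1/s_i$ and $\Delta=2\lambda u_1u_2u_3$. The formula becomes
\[
N=\frac{\sigma(2k_3)}{\sigma(k_3)^2}\cdot\frac{2^{K+3}\,k_1k_2k_3}{\pi\,(s_1s_2+s_1s_3+s_2s_3)^{3/2}}\cdot\frac{k_1!\,k_2!\,k_3!}{s_1!\,s_2!\,s_3!}\left[1+O\!\left(\frac1K\right)\right].
\]
\end{example}

\section{Stabilization of the ED degree of arbitrary Segre products}\label{sec:ED}

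Let $V$ carry a nondegenerate quadratic form $q$, with {\it isotropic quadric} $Q=\{q=0\}\subset\PP(V)$. The ED degree of $X\subset\PP(V)$ is the number of critical points of $x\mapsto q(x-v)$ on the smooth locus of the cone over $X$, for general $v\in V$. A tensor product $V_1\otimes\dots\otimes V_d$ carries the {\it Frobenius} form $q_1\otimes\dots\otimes q_d$, and we write $\ED_F$ for the corresponding ED degree.

\begin{definition}[{\bf Sectional ED degrees}]
Let $X\not\subset Q$ be irreducible of dimension $m$. We set $e_j(X)=\ED(X\cap L_j)$, where $L_j$ is a general linear subspace of codimension $j$. Thus $e_m(X)=\deg X$, and $e_j(X)=0$ for $j>m$.
\end{definition}

Let $\Eu_X$ be the local Euler obstruction, and let $c_*$ be MacPherson's transformation \cite{Mac}. It commutes with proper push-forward, and it satisfies $c_*(\Eu_X)=c^M(X)$ and $\int c_*(\phi)=\chi(\phi)$. We use the following facts.
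\begin{enumerate}
\item[(a)] For $X$ irreducible and $L$ a general hyperplane, $\ED(X)=(-1)^{\dim X}\chi(\Eu_X|_{X\setminus(Q\cup L)})$ and $\Eu_{X\cap L}=\Eu_X|_{X\cap L}$ \cite[Theorem 1.3 and \S2]{MRW}.
\item[(b)] For a constructible function $\phi$ on $\PP(V)$ and a general hyperplane $L$, one has $c_*(\phi\cdot1_L)=\frac h{1+h}\cap c_*(\phi)$ \cite[Proposition 2.6]{Alu}.
\item[(c)] $\Eu_{X\times Y}=\Eu_X\boxtimes\Eu_Y$ \cite{Mac}, and $c_*(\phi\boxtimes\phi')=c_*(\phi)\times c_*(\phi')$ \cite{Kwi}.
\end{enumerate}
Put $\phi_X=\Eu_X\cdot1_{\PP(V)\setminus Q}$. Cutting with $j$ general hyperplanes and removing one more, (a) and (b) give
\begin{equation}\label{eq:sect}
e_j(X)=(-1)^{m-j}\int\frac{h^j}{(1+h)^{j+1}}\cap c_*(\phi_X).
\end{equation}

Consider the polynomial
\[
H(x)=\prod_{i=1}^d(1+x_i)\cdot\Big(1-\sum_{i=1}^d\frac{x_i}{1+x_i}\Big).
\]
The coefficient $E(j)=[x^j]H^{-1}$ is MacMahon's number of block derangements, see \cite{Vid}. The coefficient $N(j)=[x^j]H^{-2}$ equals $\delta_0(\PP^{j_1}\times\dots\times\PP^{j_d})$ \cite[Chapter 14, Theorem 2.4]{GKZ}. For $d=2$ we have $H=1-x_1x_2$.

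\begin{lemma}\label{lem:kernel}
For every positive integer $\nu$,
\[
\frac1{(1+h_1+\dots+h_d)^\nu}=\sum_{j\in\mathbb N^d}\left([x^j]H^{-\nu}\right)\prod_{i=1}^d\frac{(-h_i)^{j_i}}{(1+h_i)^{j_i+\nu}}\,.
\]
\end{lemma}

\begin{proof}
For $x_i=-h_i/(1+h_i)$ we have $H(x)=(1+\sum h_i)/\prod(1+h_i)$.
\end{proof}

\begin{theorem}\label{thm:ED}
Let $X_i\subset\PP(V_i)$ be irreducible varieties, not contained in their isotropic quadrics. Then
\[
\ED_F(X_1\times\dots\times X_d)=\sum_{j\in\mathbb N^d}E(j)\prod_{i=1}^de_{j_i}(X_i).
\]
In particular, $\ED_F(X\times Y)=\sum_je_j(X)e_j(Y)$.
\end{theorem}

\begin{proof}
Let $X=X_1\times\dots\times X_d$. A decomposable tensor is isotropic if and only if one of its factors is. Together with (c), this gives $\phi_X=\phi_{X_1}\boxtimes\dots\boxtimes\phi_{X_d}$. The hyperplane class of the Segre embedding is $\sum h_i$. By (c) and \eqref{eq:sect} with $j=0$,
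\[
\ED_F(X)=(-1)^{\dim X}\int\frac1{1+\sum h_i}\cap\big(c_*(\phi_{X_1})\times\dots\times c_*(\phi_{X_d})\big).
\]
Now expand by Lemma \ref{lem:kernel} with $\nu=1$, and apply \eqref{eq:sect} to each factor.
\end{proof}

\begin{corollary}\label{cor:ED}
Let $X\not\subset Q$ be irreducible of dimension $m\ge1$. For all $n\ge0$,
\[
\ED_F(X\times\PP^n)=\sum_{j=0}^n\ED(X\cap L_j).
\]
This sequence is nondecreasing, it increases by $\deg X$ from $n=m-1$ to $n=m$, and it is constant for $n\ge m$.
\end{corollary}

\begin{proof}
The quadratic form is nondegenerate on a general linear subspace, so $e_j(\PP^n)=1$ for $0\le j\le n$.
\end{proof}

This proves \cite[Conjecture 4.18]{OSV}. It also proves \cite[Conjecture 5.13]{OSV} in the stable range $n\ge m$, and it shows that the identity stated there holds only in that range.

\begin{example}
For $X=\PP^1\times\PP^1$ with the Frobenius form, $(e_0,e_1,e_2)=(2,4,2)$ by \cite[Example 4.19]{OSV}. We get $\ED_F(X\times X)=4+16+4=4!$, in agreement with \cite{FO}.
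\end{example}

\section{Stabilization of the degree of the dual of a Segre product}\label{sec:dual}

For dual varieties, the degrees of hyperdeterminants take the place of the numbers $E(j)$.

\begin{theorem}\label{thm:dual}
Let $X_1,\dots,X_d$ be irreducible projective varieties. Then
\[
\delta_0(X_1\times\dots\times X_d)=\sum_{j\in\mathbb N^d}N(j)\prod_{i=1}^d\delta_{j_i}(X_i).
\]
In particular, $\delta_0(X\times Y)=\sum_j(j+1)\delta_j(X)\delta_j(Y)$.
\end{theorem}

\begin{proof}
By (c), the Chern--Mather class of the product is $c^M(X_1)\times\dots\times c^M(X_d)$. Apply \eqref{eq:polar} to the product, with $j=0$ and $h=\sum h_i$. Then expand by Lemma \ref{lem:kernel} with $\nu=2$, and apply \eqref{eq:polar} to each factor.
\end{proof}

\begin{corollary}
Let $X$ be irreducible of dimension $m\ge1$, and let $Y_n\subset\PP^{n+1}$ be a smooth hypersurface of degree $\gamma\ge2$. For all $n\ge0$,
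\[
\delta_0(X\times Y_n)=\gamma\sum_{j=0}^n(j+1)(\gamma-1)^{n-j}\delta_j(X).
\]
For smooth quadrics $Q_n$ and $n\ge m$, the variety $(X\times Q_n)^\vee$ is therefore a hypersurface of degree $2\sum_{j=0}^m(j+1)\delta_j(X)$. For $n<m$ the number $\delta_0(X\times Q_n)$ is strictly smaller.
\end{corollary}

\begin{proof}
The polar degrees of $Y_n$ are $\delta_j(Y_n)=\gamma(\gamma-1)^{n-j}$ for $0\le j\le n$. Apply Theorem \ref{thm:dual}, summing over the points of $Y_0$ when $n=0$. The last two claims follow from $\delta_m(X)=\deg X>0$.
\end{proof}

This contains \cite[Theorem 5.4 and Corollary 5.6]{OSV}.

\begin{example}
The polar degrees of $X=\PP^1\times\PP^1$ are $(2,2,2)$. So $\deg(X\times Q_n)^\vee=4,12,24,24,\dots$, as in \cite[Example 5.7]{OSV}. On the other hand, $2\,\ED_F(X\times\PP^{n+1})$ stabilizes at $16$. The conditional proof of stabilization in \cite[Proposition 5.12]{OSV} passes through the equality of these two limits, so it cannot apply to this $X$. Corollary \ref{cor:ED} does not need that equality.
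\end{example}

\end{document}
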